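\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}
\title{Steepening as Interval Inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{W25} shows that if a change in monetary payoffs lowers the action of every risk-averse subjective expected utility maximizer, then the undominated actions must become steeper in every pair of states. I give a short, direct proof. The theorem's two inequalities say that one interval contains another, and a decision-maker with a suitable kinked utility and belief reveals, by her choice, whether her kink lies in the interval. I also give a brief derivation of the accompanying sufficient condition and of the characterization for binary menus.
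\end{abstract}

\section{Introduction}

An analyst who wants to predict how a decision-maker (DM) will respond to new payoffs often knows neither the DM's belief nor her attitude toward risk. \citet{W25} asks which changes to a finite, ordered menu lower the chosen action for all beliefs and all increasing concave utilities. His main theorem is a necessary condition. Fix a low state and a high state, and discard the actions that are dominated on those two states. Each remaining action but the lowest must then pay weakly less in the low state after the change, and each but the highest must pay weakly more in the high state.

The original proof is by contraposition and treats the two inequalities separately. For each, it places a kink in the utility function and computes the beliefs at which a given action ties with lower and with higher actions, before and after the change. It then takes limits of these cutoffs to find a belief at which that action is optimal beforehand and beaten afterward.

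This paper obtains both inequalities at once. Let $\theta<\theta'$ be the two states, let $a$ and $b$ be consecutive undominated actions with $a$ the lower, and mark the new payoffs with hats. The inequalities $\hat b_\theta\le b_\theta$ and $\hat a_{\theta'}\ge a_{\theta'}$ amount to
\[
(b_\theta,a_{\theta'}]\subseteq(\hat b_\theta,\hat a_{\theta'}].
\]
Lemma \ref{lem} supplies, for each number $k$, a DM who prefers the lower of two such actions exactly when $k$ lies in their interval. If $k$ is in the interval on the left, she chooses no higher than $a$. She must still do so after the change, which puts $k$ in the interval on the right. That is the proof of Theorem \ref{thm}. It computes no indifference beliefs, never compares $a$ with the actions below it, and does not need to find the optimal action.

For completeness, Proposition \ref{prop} recovers the source's sufficient condition and its characterization for two actions. There, a single utility function replaces the remaining case analysis.

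\subsection{Related Papers}

The strong set order and single crossing are the standard tools of monotone comparative statics \citep{T78,MS94}. \citet{A02} and \citet{QS12} develop them for choice under uncertainty. Robustness to both beliefs and utilities is the subject of \citet{PW23,PW24} and \citet{W24,W25}.

The closest work is \citet{W25}. Theorem \ref{thm} and Proposition \ref{prop} are his results, and I know of no proof of the theorem other than his. I keep his idea of testing a transformation with a single-kinked utility and a nearly degenerate belief on two states, a device that also appears, for binary menus, in \citet{PW24} and \citet{W24}. My contribution is to tie the belief to the utility so that all pairwise rankings follow one interval rule, and to deduce the theorem from that rule as an inclusion.

The other ingredients are classical. The functions $\min\{x,k\}$ are the usual tests for second-order stochastic dominance \citep{RS70}, and a DM who gives priority to reaching a target recalls \citet{R52}. Encoding priorities by powers of a small number is familiar from linear programming \citep{C52} and from lexicographic expected utility \citep{BBD91}. In the appendix, the comparison of chords follows \citet{W25}, and bounding one payoff difference by a positive multiple of another is in the spirit of \citet{QS09,QS12}.

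\section{The Environment}

The model and terminology are those of \citet{W25}. States lie in a compact set $\Theta\subset\mathbb R$. The menu $A$ is a finite set of bounded, weakly increasing functions $a\colon\Theta\to\mathbb R$, none of which state-wise dominates another. Action $a$ pays $a_\theta$ in state $\theta$. The menu is totally ordered by single crossing: $a\triangleleft b$ means that $a\neq b$ and, whenever $\theta<\theta'$,
\[
b_\theta\ge a_\theta\ \Rightarrow\ b_{\theta'}\ge a_{\theta'}
\qquad\text{and}\qquad
b_\theta> a_\theta\ \Rightarrow\ b_{\theta'}> a_{\theta'}.
\]
I write $a\trianglelefteq b$ to allow $a=b$.

A \emph{transformation} replaces each payoff $a_\theta$ by $\hat a_\theta$. It preserves all weak and strict inequalities between two actions' payoffs in the same state, and between one action's payoffs in two states.

The DM maximizes expected utility. Her belief is a Borel probability measure $\mu$ on $\Theta$, and her utility belongs to the class $\mathcal U$ of continuous, strictly increasing, concave functions on $\mathbb R$. Let $A^*\subseteq A$ and $\hat A^*\subseteq A$ be her sets of optimal actions before and after the transformation.

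\begin{definition}
The transformation \emph{reduces the DM's action} if, for every $\mu$ and every $u\in\mathcal U$, any $a\in A^*$ and $a'\in\hat A^*$ satisfy $\max\{a,a'\}\in A^*$ and $\min\{a,a'\}\in\hat A^*$.
\end{definition}

Given states $\theta<\theta'$, an action is \emph{relevant} if no other action pays at least as much in both states and strictly more in one. As in the source, no two relevant actions have the same payoffs in both states.\footnote{This is only a labeling convention. Such duplicates are consecutive among the relevant actions and remain duplicates after the transformation, so each group of them can be treated as one action in what follows.} List the relevant actions as $a^1\triangleleft\cdots\triangleleft a^m$. Of any two, each is strictly better in one of the two states, and single crossing says which:
\begin{equation}\label{order}
a^1_\theta>\cdots>a^m_\theta
\qquad\text{and}\qquad
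a^1_{\theta'}<\cdots<a^m_{\theta'}.
\end{equation}
Because the transformation preserves rankings within each state, the same actions are relevant afterward, and \eqref{order} also holds with hats.

\begin{definition}
The decision problem \emph{becomes relevantly steeper} if, for all $\theta<\theta'$, the relevant actions satisfy $\hat a^i_\theta\le a^i_\theta$ for every $i>1$ and $\hat a^i_{\theta'}\ge a^i_{\theta'}$ for every $i<m$.
\end{definition}

\section{The Analysis}

\subsection{Two Actions: An Interval Rule}

Fix states $\theta<\theta'$. For $k\in\mathbb R$ and $\varepsilon>0$, the \emph{$(k,\varepsilon)$-DM} has utility and belief
\[
u(x)=\min\{x,k\}+\varepsilon^2x,
\qquad
\mu(\theta)=\frac{\varepsilon}{1+\varepsilon},
\quad
\mu(\theta')=\frac{1}{1+\varepsilon}.
\]
This $u$ belongs to $\mathcal U$. When $\varepsilon$ is small, she cares first about reaching the target $k$ in the high state, next about reaching it in the low state, and only then about additional money in the high state.

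\begin{lemma}\label{lem}
Fix $k$, and let payoffs $c$ and $d$ satisfy $c_\theta>d_\theta$ and $c_{\theta'}<d_{\theta'}$. For all sufficiently small $\varepsilon>0$, the $(k,\varepsilon)$-DM strictly prefers $c$ to $d$ if $d_\theta<k\le c_{\theta'}$, and strictly prefers $d$ to $c$ otherwise.
\end{lemma}

\begin{proof}
The expected utility of $d$ minus that of $c$, multiplied by $1+\varepsilon$, is
\begin{multline*}
\bigl[\min\{d_{\theta'},k\}-\min\{c_{\theta'},k\}\bigr]
-\varepsilon\bigl[\min\{c_\theta,k\}-\min\{d_\theta,k\}\bigr]\\
+\varepsilon^2\bigl[d_{\theta'}-c_{\theta'}\bigr]
-\varepsilon^3\bigl[c_\theta-d_\theta\bigr].
\end{multline*}
Every bracket is nonnegative. The first is positive exactly when $k>c_{\theta'}$, the second exactly when $k>d_\theta$, and the third always. For small $\varepsilon$, the first nonzero term determines the sign.
\end{proof}

\subsection{Many Actions: The Necessary Condition}

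\begin{theorem}[{\citealp[Theorem 3.4]{W25}}]\label{thm}
If a transformation reduces the DM's action, then the decision problem becomes relevantly steeper.
\end{theorem}

\begin{proof}
Fix $\theta<\theta'$ and consecutive relevant actions $a=a^i$ and $b=a^{i+1}$, where $1\le i<m$. We must show that $\hat b_\theta\le b_\theta$ and $\hat a_{\theta'}\ge a_{\theta'}$. The interval $(b_\theta,a_{\theta'}]$ is nonempty, since $b_\theta<a_\theta\le a_{\theta'}$, so it suffices to show that it is contained in $(\hat b_\theta,\hat a_{\theta'}]$.

Take $k\in(b_\theta,a_{\theta'}]$. Consider the $(k,\varepsilon)$-DM, with $\varepsilon$ small enough that Lemma \ref{lem} applies to each of the finitely many pairs of relevant actions, before and after the transformation. She gives both states positive probability, so only relevant actions belong to $A^*$ or $\hat A^*$.

Every relevant $d\triangleright a$ has $d_\theta\le b_\theta<k\le a_{\theta'}$, so by the lemma it is strictly worse than $a$ before the transformation. Hence no element of $A^*$ is above $a$. Since the transformation reduces the DM's action, $\hat A^*$ contains some $c\trianglelefteq a$. She weakly prefers $\hat c$ to $\hat b$, so the lemma and \eqref{order} give
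\[
\hat b_\theta<k\le\hat c_{\theta'}\le\hat a_{\theta'}.\qedhere
\]
\end{proof}

\subsection{The Sufficient Condition and Binary Menus}

For $a\triangleleft b$, let $\mathcal A=\{\theta\colon a_\theta>b_\theta\}$ and $\mathcal B=\{\theta'\colon a_{\theta'}<b_{\theta'}\}$. Both sets are nonempty, and by single crossing every state in $\mathcal A$ lies below every state in $\mathcal B$.

\begin{definition}
Actions $a\triangleleft b$ are \emph{made steeper} if, for all $\theta\in\mathcal A$ and $\theta'\in\mathcal B$, we have $\hat b_\theta\le b_\theta$, $\hat a_{\theta'}\ge a_{\theta'}$, and
\begin{equation}\label{ratio}
\alpha_\theta:=\frac{\min\{\hat a_\theta,a_\theta\}-\hat b_\theta}{a_\theta-b_\theta}
\ \ge\
\frac{\hat b_{\theta'}-\hat a_{\theta'}}{\min\{\hat b_{\theta'},b_{\theta'}\}-a_{\theta'}}=:\beta_{\theta'}.
\end{equation}
\end{definition}

\begin{proposition}[{\citealp[Proposition 3.1 and Corollary 3.3]{W25}}]\label{prop}
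If every pair $a\triangleleft b$ in $A$ is made steeper, then the transformation reduces the DM's action. When $A$ has two elements, the converse holds as well.
\end{proposition}

The proof is in Appendix \ref{app}. For sufficiency, a number separating the two sides of \eqref{ratio} yields an inequality between utility differences that holds in every state, and therefore under every belief. For necessity, Theorem \ref{thm} gives the first two conditions, and one utility with two kinks gives \eqref{ratio}.

\section{Discussion}

The proof of Theorem \ref{thm} uses less than the theorem assumes. It never uses that the transformation preserves rankings across states. Moreover, the $(k,\varepsilon)$-DM in the proof ranks the relevant actions strictly, so $A^*$ and $\hat A^*$ are singletons. The theorem therefore survives if the strong set order is replaced by any comparison of sets that agrees with $\trianglelefteq$ on singletons.

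The proof also gives relevant steepening an exact behavioral meaning. Fix $k$ and take $\varepsilon$ small. For $i<m$, the $(k,\varepsilon)$-DM chooses no higher than $a^i$ if and only if $k\in(a^{i+1}_\theta,a^i_{\theta'}]$. The ``if'' part is the first step of the proof's last paragraph, and the ``only if'' part is its last step without hats. The same equivalence holds after the transformation. Thus the problem becomes relevantly steeper if and only if, for every pair of states and every $k$, this DM's action weakly falls for all sufficiently small $\varepsilon$.

\appendix

\section{Omitted Proofs}

\subsection{Proposition \ref{prop} Proof}\label{app}

\begin{proof}
\textbf{Sufficiency.} Let $a\triangleleft b$ be made steeper, and fix $u\in\mathcal U$. The numerators and denominators in \eqref{ratio} are all positive, so $\lambda:=\sup_{\theta'\in\mathcal B}\beta_{\theta'}$ is positive and at most every $\alpha_\theta$. By concavity, the slope of a chord of $u$ weakly falls when both endpoints move weakly to the right.

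For $\theta\in\mathcal A$, compare the chords over $[\hat b_\theta,\min\{\hat a_\theta,a_\theta\}]$ and $[b_\theta,a_\theta]$ to get
\[
u(\hat a_\theta)-u(\hat b_\theta)
\ge u(\min\{\hat a_\theta,a_\theta\})-u(\hat b_\theta)
\ge\alpha_\theta\bigl[u(a_\theta)-u(b_\theta)\bigr].
\]
For $\theta'\in\mathcal B$, compare those over $[a_{\theta'},\min\{\hat b_{\theta'},b_{\theta'}\}]$ and $[\hat a_{\theta'},\hat b_{\theta'}]$ to get
\[
u(\hat b_{\theta'})-u(\hat a_{\theta'})
\le\beta_{\theta'}\bigl[u(\min\{\hat b_{\theta'},b_{\theta'}\})-u(a_{\theta'})\bigr]
\le\beta_{\theta'}\bigl[u(b_{\theta'})-u(a_{\theta'})\bigr].
\]
In all other states the two actions tie, before and after the transformation. Therefore $u(\hat a)-u(\hat b)\ge\lambda[u(a)-u(b)]$ in every state.

Now take any belief $\mu$, any $a\in A^*$, and any $b\in\hat A^*$. If $b\trianglelefteq a$, there is nothing to check. If $a\triangleleft b$, then
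\[
0\ge\mathbb E_\mu\bigl[u(\hat a)-u(\hat b)\bigr]\ge\lambda\,\mathbb E_\mu\bigl[u(a)-u(b)\bigr]\ge0.
\]
Both expectations vanish, so $b\in A^*$ and $a\in\hat A^*$.

\medskip
\noindent\textbf{Necessity.} Let $A=\{a,b\}$ with $a\triangleleft b$, and suppose that the transformation reduces the DM's action. Fix $\theta\in\mathcal A$ and $\theta'\in\mathcal B$. Both actions are relevant for this pair, so Theorem \ref{thm} gives
\[
\hat b_\theta\le b_\theta<a_\theta\le a_{\theta'}\le\hat a_{\theta'}<\hat b_{\theta'}.
\]
For any $u\in\mathcal U$, take the belief on $\{\theta,\theta'\}$ that makes the DM indifferent before the transformation. Then $a\in A^*$, hence $a\in\hat A^*$, which says that
\[
\frac{u(\hat a_\theta)-u(\hat b_\theta)}{u(a_\theta)-u(b_\theta)}
\ge
\frac{u(\hat b_{\theta'})-u(\hat a_{\theta'})}{u(b_{\theta'})-u(a_{\theta'})}.
\]
For $\varepsilon\in(0,1)$, let $u$ be continuous with slope $1$ below $a_\theta$, slope $\varepsilon$ between $a_\theta$ and $\hat b_{\theta'}$, and slope $\varepsilon^2$ above $\hat b_{\theta'}$. The inequality becomes
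\[
\frac{\min\{\hat a_\theta,a_\theta\}-\hat b_\theta+O(\varepsilon)}{a_\theta-b_\theta}
\ge
\frac{\varepsilon(\hat b_{\theta'}-\hat a_{\theta'})}{\varepsilon(\min\{\hat b_{\theta'},b_{\theta'}\}-a_{\theta'})+O(\varepsilon^2)}.
\]
Letting $\varepsilon\downarrow0$ yields \eqref{ratio}.
\end{proof}

\end{document}
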